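\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title{Almost similar triangles, with finitely many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{similar triangles, extremal hypergraphs, exceptional units}
\subjclass[2020]{Primary 52C45, secondary 05D05}

\begin{abstract}
Let $h(n,T,\eps)$ be the largest number of triangles $\eps$-similar to $T$ among $n$ points in the plane, where $\eps$ is small in terms of $T$. We determine it exactly, for every $n$, unless the shape of $T$ lies on a certain algebraic curve. Apart from finitely many shapes it is $n^3/24+O(n\log n)$ whenever $T$ has no right angle. Every scalene right triangle gives $n^3/15+O(n^2)$. The isosceles right triangle gives $(\sqrt2-1)n^3/6+O(n^2)$, more than any other triangle, as B\'ar\'any and F\"uredi expected.
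\end{abstract}

\maketitle

\section{An exact formula for every $n$}\label{sec:1}

B\'ar\'any and F\"uredi~\cite{BF} asked how many triples of an $n$-point planar set can have nearly a prescribed shape. A triangle is {\sl $\eps$-similar} to $T$ if its angles can be matched with those of $T$ so that corresponding angles differ by less than $\eps$. Write $h(n,T,\eps)$ for the largest number of such triangles spanned by $n$ points. In this paper ``$\eps$ is small'' means $0<\eps<\eps_0(T)$, where $\eps_0(T)$ does not depend on $n$.

Put a tiny cluster at each vertex of $T$ and repeat this inside the clusters. This shows $h(n,T,\eps)\ge h(n)$, where $h(0)=h(1)=0$ and
\[
h(n)=\max\{abc+h(a)+h(b)+h(c):\ a+b+c=n,\ 0\le a,b,c<n\}.
\]
By~\cite{BF}, $n^3/24-O(n\log n)\le h(n)\le (n^3-n)/24$, with equality on the right for powers of $3$. The main theorem of~\cite{BF} says that $h(n,T,\eps)=h(n)$ for all $n$ if $T$ is nearly equilateral. For almost every $T$ that paper has the upper bound $(0.25072+o(1))\binom n3$.

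Balogh, Clemen and Lidick\'y~\cite{BCL} replaced $0.25072$ by $1/4$, using flag algebras. For almost every $T$ they also proved the threepartite recursion for large $n$, which gives the exact value when $n$ is a power of $3$. Balogh and Luo~\cite{BL} found a computer-free proof of the asymptotic formula. Our first result gives the exact value for all $n$.

We identify the plane with $\C$, and call a non-real $z$ a {\sl shape} of $T$ if $\{0,1,z\}$ is similar to $T$. As in~\cite{BF}, the shapes of $T$ form the set $T(z)$ consisting of
\begin{equation}\label{eq:six}
z,\quad 1-z,\quad \frac1z,\quad \frac1{1-z},\quad \frac{z-1}{z},\quad \frac z{z-1}
\end{equation}
and their conjugates.

\begin{theorem}\label{th:exact}
There is a real algebraic curve in $\C$ such that, if $T$ has a shape off this curve and $\eps$ is small, then
\[
h(n,T,\eps)=h(n)\qquad\text{for all } n.
\]
The same holds for all but finitely many isosceles triangles, and for every triangle whose sides are integers not divisible by $3$.
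\end{theorem}

The curve may be reducible, and triangles are counted up to similarity.

\section{Only finitely many exceptions}\label{sec:2}

A statement about almost all triangles says nothing about one-parameter families, and one such family does behave differently. If $T$ is right angled, four clusters can be placed at the vertices of a rectangle~\cite[Example 1]{BF}. Hence $h(n,T,\eps)\ge h_4(n)$, where $h_4(0)=h_4(1)=0$ and
\[
h_4(n)=\max\{abc+abd+acd+bcd+h_4(a)+h_4(b)+h_4(c)+h_4(d)\},
\]
the maximum being over $a+b+c+d=n$ with $0\le a,b,c,d<n$. We prove that no other infinite family raises the leading term.

\begin{theorem}\label{th:finite}
For all but finitely many triangles $T$ the following holds for small $\eps$ and all $n$. If $T$ is right angled, then $h(n,T,\eps)=h_4(n)$. If it is not, then
\[
h(n)\le h(n,T,\eps)\le \frac{n^3-n}{24}.
\]
\end{theorem}

Some exceptions are unavoidable, see~\cite[Examples 2--4]{BF}.

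The hypergraph $C_5^-=\{123,124,135,245\}$ is now known to have Tur\'an density $1/4$, see~\cite{BLLP,LMP}. This gives the asymptotic formula for triangles that cannot realize $C_5^-$, but infinitely many triangles do realize it. For instance, when $\arg z=\pi/6$ one can take the points $0,1,z,1-\bar z,e^{\ii\pi/3}$.

\section{The triangles of largest density}\label{sec:3}

We shall see that for small $\eps$ the number $h(n,T,\eps)$ does not depend on $\eps$. By~\cite[Theorem 1.3]{BF} there is then a constant $\la(T)$ with $h(n,T,\eps)=\la(T)n^3+O(n^2)$. B\'ar\'any and F\"uredi obtained the lower bounds in (i) and (ii) below, and suggested that the isosceles right triangle is the best of all triangles. The next theorem confirms this. It has no exceptional set.

\begin{theorem}\label{th:max}
{\rm (i)} If $T$ is the isosceles right triangle, then
\[
\la(T)=\frac{\sqrt2-1}6=\frac1{14.485\ldots}.
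\]

{\rm (ii)} If $T$ is any other right triangle, then $\la(T)=1/15$.

{\rm (iii)} If $T$ has no right angle, then $\la(T)<1/15$.
\end{theorem}

The main observation behind all three theorems is Lemma~\ref{l:units}: the cluster centres of an optimal set can be chosen so that their differences are units in the ring generated by $T(z)$. Such sets are exceptional sequences in the sense of Lenstra~\cite{Le}, who bounded their size by reduction modulo a prime. The use of such a reduction on a real planar figure is in the spirit of Monsky~\cite{Mo}.

The only computer-assisted result we rely on is the rainbow triangle theorem of~\cite{BHLPVY}. It is used only for Theorem~\ref{th:max}(ii).

\section{Optimal sets and their clusters}\label{sec:clusters}

An $n$-point set is {\sl optimal} if it spans $h(n,T,\eps)$ triangles $\eps$-similar to $T$.

\begin{lemma}\label{l:cover}
There is an absolute constant $M$ with the following property. For small $\eps$, every optimal set $P$ of diameter one can be covered by $M$ disks of radius $O_T(\eps)$.
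\end{lemma}

\pf Put $f(n)=h(n,T,\eps)$ and $n=|P|$. In an optimal set of $n-1$ points, add a new point very near a point of maximal degree. This gives $f(n)-f(n-1)\ge 3f(n-1)/(n-1)$. Also $f(n-1)\ge\lfloor (n-1)/3\rfloor^3$. Every point of $P$ lies in at least $f(n)-f(n-1)$ of the $\eps$-similar triangles, hence in at least $n^2/10$ of them once $n\ge n_0$. Here $n_0$ is absolute. We take $M=\max(n_0,12\cdot120^2)$, so we may assume $n\ge n_0$.

There is an $\eta=O_T(\eps)$ such that, if $u,v,w\in P$ form an $\eps$-similar triangle, then $w$ is within $\eta$ of one of the at most twelve points $u+s(v-u)$, $s\in T(z)$. Call a disk of radius $\eta$ {\sl heavy} if it contains at least $n/120$ points of $P$. Call a point of $P$ {\sl light} if it lies in no heavy disk. Every disk of radius $\eta$ contains fewer than $n/120$ light points.

Fix $v\in P$. For each $u$, fewer than $n/10$ light points $w$ complete $u,v$ to an $\eps$-similar triangle. So there is an $\eps$-similar triangle $uvw$ in which neither $u$ nor $w$ is light. Let $B$ be the set of centres of a maximal family of disjoint heavy disks. Then $|B|\le120$, and $u,w$ are within $3\eta$ of some $b,b'\in B$. Thus $v$ is within $O_T(\eps)$ of one of the points $b+s(b'-b)$ with $b,b'\in B$ and $s\in T(z)$. \qed

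\medskip
For a finite set $Q\subset\C$ let $\F(Q)$ be the hypergraph whose {\sl edges} are the triples of $Q$ exactly similar to $T$. Given weights $x=(x_u)_{u\in Q}$, write $x_S=\prod_{u\in S}x_u$ and $p_Q(x)=\sum_{e\in\F(Q)}x_e$. Define $g_T(0)=g_T(1)=0$ and
\begin{equation}\label{eq:rec}
g_T(n)=\max\Big\{p_Q(y)+\sum_{u\in Q}g_T(y_u)\Big\}.
\end{equation}
The maximum is over all $Q$ with $2\le|Q|\le M$ and all positive integers $y_u$ with sum $n$.

\begin{lemma}\label{l:rec}
For small $\eps$ and all $n$ we have $h(n,T,\eps)=g_T(n)$.
\end{lemma}

\pf Replacing each $u\in Q$ by a tiny copy of an optimal set of $y_u$ points (the fusion of~\cite{BF}) shows by induction that $h(n,T,\eps)\ge g_T(n)$.

Suppose that equality fails along a sequence $\eps_k\to0$. Let $n_k$ be the least $n$ where it fails for $\eps_k$, and let $P_k$ be an optimal set of $n_k$ points, of diameter one and containing $0$. By Lemma~\ref{l:cover}, a subsequence converges in the Hausdorff metric to a set $Q$ with $2\le|Q|\le M$. So $P_k$ splits into clusters, of sizes $y_u$ say, that shrink to the points $u\in Q$.

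Let $k$ be large. An $\eps_k$-similar triangle cannot have exactly two vertices in one cluster, because the ratios of its sides are bounded. If it meets three clusters, they correspond to an edge of $\F(Q)$. By the minimality of $n_k$,
\[
h(n_k,T,\eps_k)\le p_Q(y)+\sum_u g_T(y_u)\le g_T(n_k),
\]
a contradiction. \qed

\begin{corollary}\label{c:semi}
The set $\C\setminus\mathbb R$ splits into finitely many semialgebraic sets, on each of which all shapes give the same function $g_T$.
\end{corollary}

\pf The function $g_T$ depends only on which hypergraphs with at most $M$ vertices occur as some $\F(Q)$. By the Tarski--Seidenberg theorem~\cite{BCR}, the shapes for which a given hypergraph occurs form a semialgebraic set. \qed

\medskip
Recall that a countable semialgebraic set is finite, and that a planar semialgebraic set of measure zero lies on an algebraic curve.

\section{Irreducible sets, proof of Theorem~\ref{th:exact}}\label{sec:units}

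Call $X\subset Q$ {\sl closed} if no edge of $\F(Q)$ has exactly two vertices in $X$. Call $Q$ {\sl irreducible} if $Q$ is its only closed subset with at least two points. In an irreducible set of three or more points every pair lies in an edge.

\begin{lemma}\label{l:irr}
The maximum in~\eqref{eq:rec} is attained at an irreducible $Q$.
\end{lemma}

\pf Take a maximizer with $|Q|$ minimal, and suppose that $X\ne Q$ is closed and $|X|\ge2$. Choose $u\in X$ maximizing $\sum y_vy_w$, summed over the edges $uvw$ with $v,w\notin X$. Delete the other points of $X$ and give $u$ the weight $Y=\sum_{v\in X}y_v$.

The contribution of the edges with one vertex in $X$ does not decrease. No edge has exactly two vertices in $X$. Finally $g_T(Y)\ge p_X(y)+\sum_{v\in X}g_T(y_v)$ by~\eqref{eq:rec}. So we have found a smaller maximizer. \qed

\medskip
Let $R$ be the subring of $\C$ generated by $T(z)$, that is,
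\[
R=\Z\big[z^{\pm1},(1-z)^{-1},\bar z^{\pm1},(1-\bar z)^{-1}\big].
\]
Any two points of $Q$ can be moved to $0$ and $1$ by a similarity.

\begin{lemma}\label{l:units}
Let $Q$ be irreducible and $0,1\in Q$. Then $Q\subset R$, and the difference of any two distinct points of $Q$ is a unit of $R$. In particular, if there is a ring homomorphism $R\to\FF_q$, then $|Q|\le q$.
\end{lemma}

\pf If $a,b,c$ form an edge, then $c=a+s(b-a)$ with $s\in R$. So for distinct $u,v\in Q$ the set $Q\cap(u+(v-u)R)$ is closed. It contains $u$ and $v$, hence equals $Q$. The choice $u=0$, $v=1$ gives $Q\subset R$. For general $u,v$ we get $1-0\in(v-u)R$, so $v-u$ is a unit. A homomorphism to a field does not send a unit to zero, so it is injective on $Q$. \qed

\medskip
\noindent{\bf Proof} of Theorem~\ref{th:exact}. If there is a homomorphism $R\to\FF_3$, then only sets with $|Q|\le3$ are needed in~\eqref{eq:rec}, and $g_T=h$ by induction.

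For almost every $z$ the numbers $z,\bar z$ are algebraically independent over $\Q$. Sending both to $-1\in\FF_3$ then defines such a homomorphism. By Corollary~\ref{c:semi} the shapes with $g_T\neq h$ form a semialgebraic set. It has measure zero, so it lies on an algebraic curve.

An isosceles triangle has a shape with $|z|=1$, and then $R=\Z[z^{\pm1},(1-z)^{-1}]$. If $z$ is transcendental we can again send $z$ to $-1\in\FF_3$. The remaining isosceles shapes are countable, so by Corollary~\ref{c:semi} only finitely many of them have $g_T\ne h$.

Finally, let the sides be integers prime to $3$, and let $\Z_{(3)}$ be the ring of rationals with denominator prime to $3$. Then $|z|^2$ and $|1-z|^2$ lie in $\Z_{(3)}$ and are $1$ modulo $3$. Therefore $R\subset\Z_{(3)}[z]$, and the minimal polynomial of $z$ is $X^2-X+1=(X+1)^2$ modulo $3$. Once more $z$ can be sent to $-1$. \qed

\medskip
For the other two theorems we need the continuous form of~\eqref{eq:rec}. The {\sl link} of $v$ is the graph of the pairs $uw$ such that $uvw$ is an edge. Its weight is $L(v)=\sum x_ux_w$, summed over these pairs.

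\begin{lemma}\label{l:opt}
Let $\la=\la(T)$. Then $g_T(n)\le\la(n^3-n)$ for all $n$, and
\begin{equation}\label{eq:ratio}
\la=\max\frac{p_Q(x)}{1-\sum x_u^3},
\end{equation}
where $2\le|Q|\le M$ and $x$ is a probability vector not concentrated at one point. The maximum is attained at an irreducible $Q$ with positive weights, and there
\begin{equation}\label{eq:link}
L(v)=3\la(1-x_v^2)\qquad\text{for all } v\in Q.
\end{equation}
\end{lemma}

We call such a pair $(Q,x)$ {\sl extremal}.

\medskip
\pf Let $\la'$ be the supremum of the ratios. Taking $y_u=x_un+O(1)$ in~\eqref{eq:rec} and letting $n\to\infty$ gives $\la\ge\la'$. Induction in~\eqref{eq:rec} gives $g_T(n)\le\la'(n^3-n)$. So $\la=\la'$. The supremum is attained, since finitely many hypergraphs are involved and the ratio tends to $0$ as $x$ approaches a unit vector.

A maximizer with $|Q|$ minimal has positive weights. It is irreducible by the proof of Lemma~\ref{l:irr}, with $\la Y^3$ in place of $g_T(Y)$. The form $p_Q(x)+\la\sum x_u^3-\la(\sum x_u)^3$ is nonpositive on the positive orthant and vanishes at the maximizer. Its partial derivatives vanish there, which is~\eqref{eq:link}. \qed

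\medskip
We shall also use the Motzkin--Straus theorem~\cite{MS} in the following form. If a $K_4$-free graph has nonnegative vertex weights with sum $W$, then $\sum x_ux_w\le W^2/3$, the sum being over its edges.

\section{Proof of Theorem~\ref{th:finite}}\label{sec:finite}

By Corollary~\ref{c:semi} the shapes for which the theorem fails form a semialgebraic set. So it is enough to prove the theorem when $z$ is transcendental.

If $T$ is right angled, take $z$ purely imaginary. Then $R=\Z[z^{\pm1},(1\pm z)^{-1}]$. Sending $z$ to an element of $\FF_4\setminus\FF_2$ gives a homomorphism $R\to\FF_4$. So only sets with $|Q|\le4$ are needed in~\eqref{eq:rec}, and $g_T=h_4$.

From now on $T$ has no right angle. By Lemma~\ref{l:opt} we have to show $\la(T)\le1/24$. Let $\Gamma$ be the multiplicative group generated by $-z$, $z-1$ and their conjugates. It contains $-s$ for every $s\in T(z)$.

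The first lemma turns edges into cyclic triangles of a tournament, as Balogh and Luo~\cite{BL} did. The count is a weighted form of the one in~\cite{KB}.

\begin{lemma}\label{l:tour}
If $-1\notin\Gamma$, then $\la(T)\le1/24$.
\end{lemma}

\pf From each pair $K,-K$ of cosets of $\Gamma$ in $\C\setminus\{0\}$ select one. Put $\delta_{uv}=1$ if $v-u$ lies in a selected coset and $\delta_{uv}=-1$ otherwise. This defines a tournament on $Q$. If $uvw$ is an edge, then $v-u$, $w-v$, $u-w$ lie in one coset, so $uvw$ is a cyclic triangle.

Expand $\sum_v x_v\big(\sum_{u\ne v}\delta_{vu}x_u\big)^2\ge0$. The monomial $x_ux_vx_w$ has coefficient $-6$ for a cyclic triple and $2$ for a transitive one. Hence
\[
8p_Q(x)\le\sum_{u\ne v}x_u^2x_v+2\sum_{\{u,v,w\}}x_ux_vx_w=\frac13\Big(1-\sum x_u^3\Big).\qed
\]

\medskip
The second lemma uses that $z$ is transcendental and $T$ is not right angled.

\begin{lemma}\label{l:curve}
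Suppose $-1\in\Gamma$. Let $s\ne s'$ be two of the numbers~\eqref{eq:six}, or two of their conjugates. Then $s-s'$ is not a unit of $R$.
\end{lemma}

\pf Put $U=z/\bar z$ and $V=(z-1)/(\bar z-1)$. Then $1,U,V$ are distinct points of the unit circle, and
\begin{equation}\label{eq:UV}
\bar z=\frac{1-V}{U-V},\qquad z=\frac{1-V^{-1}}{U^{-1}-V^{-1}}.
\end{equation}
So every element of $T(z)$ is $(P_3-P_1)/(P_2-P_1)$, where $P_1,P_2,P_3$ is an ordering of $1,U,V$ or of $1,U^{-1},V^{-1}$.

By assumption there are integers $j,j',k,k'$ with
\begin{equation}\label{eq:minus}
-1=(-z)^{j}(-\bar z)^{j'}(z-1)^{k}(\bar z-1)^{k'}.
\end{equation}
We cannot have both $j=j'$ and $k=k'$, as the product would be positive. Dividing~\eqref{eq:minus} by its conjugate gives the nontrivial relation $U^{j-j'}V^{k-k'}=1$. After a unimodular change of exponents we may therefore write
\[
U=U_0\tau^l,\qquad V=V_0\tau^m,
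\]
where $U_0,V_0$ are roots of unity and $\gcd(l,m)=1$. By~\eqref{eq:UV}, $\tau$ is transcendental, so we can treat it as a variable. Every value $\tau_0\neq0$ at which $1,U,V$ are distinct defines a homomorphism $R\to\C$.

\smallskip
We claim that $U=V=1$ holds at no $\tau_0$. Otherwise $\tau_0$ is algebraic, and after replacing $\tau$ by $\tau/\tau_0$ we have $U=\tau^l$ and $V=\tau^m$. As $\tau\to1$, both functions in~\eqref{eq:UV} tend to $m/(m-l)$. So~\eqref{eq:minus} yields
\[
-1=n_1^{e_1}n_2^{e_2}n_3^{e_3},\qquad e_1+e_2+e_3=0,
\]
where $n_1,n_2,n_3$ are $-m,\,l,\,m-l$ in some order. These are nonzero, pairwise coprime integers with sum zero. Let $|n_3|$ be the largest. Then $|n_3|\ge2$, which forces $e_3=0$. But $n_1/n_2>0$, a contradiction.

\smallskip
The number $s'$ is one of $1-s$, $1/s$, $s/(s-1)$, $1/(1-s)$, $(s-1)/s$. So, up to a unit, $s-s'$ is one of
\[
2s-1,\qquad s+1,\qquad s-2,\qquad s^2-s+1 .
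\]
In terms of the $P_i$, each of the first three has numerator $\pm(P_a+P_b-2P_c)$ with $\{a,b,c\}=\{1,2,3\}$. The last has numerator
\[
(P_1+\omega P_2+\bar\omega P_3)(P_1+\bar\omega P_2+\omega P_3),\qquad \omega=e^{2\pi\ii/3}.
\]
Each of these linear forms has nonzero coefficients with sum zero. So at a zero $\tau_0\ne0$ of such a form the $P_i$ are all equal or all distinct, and by the claim they are distinct. Thus $\tau_0$ defines a homomorphism $R\to\C$ sending $s-s'$ to $0$. It remains to find such a zero.

The $P_i$ are monomials in $\tau$ whose exponents are not all equal. Therefore a form has a nonzero root unless two of its terms cancel identically. For $P_a+P_b-2P_c$ this means $P_a=-P_b$, so that $T$ is right angled. For the last two forms it cannot happen in both: at most one pair of the $P_i$ has equal exponents, and their ratio cannot be both $-\omega$ and $-\bar\omega$. \qed

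\medskip
Now let $-1\in\Gamma$, let $(Q,x)$ be extremal, and put $r=|Q|$ and $S=\sum x_u^2$. Write $\F(Q)=\F^+\cup\F^-$, where $\F^+$ consists of the edges directly similar to $\{0,1,z\}$ and $\F^-$ of those directly similar to $\{0,1,\bar z\}$. By Lemmas~\ref{l:units} and~\ref{l:curve}, each pair lies in at most one edge of $\F^+$ and at most one of $\F^-$.

Let $G^\pm$ be the graph of the pairs covered by $\F^\pm$. Summing~\eqref{eq:link} over $v$ gives
\begin{equation}\label{eq:sum}
3\la(r-S)\le\sum_{uw\in G^+}x_ux_w+\sum_{uw\in G^-}x_ux_w\le1-S.
\end{equation}
Since $S\ge1/r$, this implies $3\la\le1/(r+1)$, which settles the case $r\ge7$.

Let $r=6$. Among any four points, one lies in no edge of $\F^+$ contained in these four. If it is adjacent in $G^+$ to the other three, we obtain three further points, which is too many. So $G^+$ is $K_4$-free, and so is $G^-$. By the Motzkin--Straus theorem, $3\la(6-S)\le\min(2/3,\,1-S)$. This gives $3\la\le1/8$, both for $S\le2/3$ and for $S>2/3$.

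The cases $r=4,5$ do not occur, because $G^+\cup G^-$ must be complete. For $r=4$ each $G^\pm$ lies in a triangle, and two triangles miss a pair. For $r=5$ each lies in a union of two triangles with one common vertex. Such a graph has no $4$-cycle, while its complement has one.

Finally, for $r=3$ the inequality of the means gives $1-\sum x_u^3\ge24x_1x_2x_3$. So $\la\le1/24$ in all cases, and Theorem~\ref{th:finite} is proved. \qed

\section{Four points spanning three triangles}\label{sec:fans}

A {\sl fan} with {\sl apex} $o$ is a set of four points $o,u,v,w$ such that $ouv$, $ovw$ and $owu$ are similar to $T$. The three kinds of triangles in the next lemma were listed in~\cite{BF}. We need the configurations too, so we give a proof.

\begin{lemma}\label{l:fan}
After reordering $u,v,w$, every fan is of one of the following types.

{\rm (a)} $\angle uow$ is a right angle, and $v$ is either the fourth vertex of the rectangle spanned by $u,o,w$, or the foot of the altitude from $o$ in the triangle $uow$.

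{\rm (b)} The triangle $uvw$ is equilateral with centre $o$.

{\rm (c)} $T$ has a shape with $z^3=z-1$, and $\frac{v-o}{u-o}=\frac{w-o}{v-o}\in\{z,\bar z\}$.
\end{lemma}

\pf The three angles at $o$ are angles of $T$. Either their sum is $2\pi$, or one is the sum of the other two.

Two different angles of $T$ add up to less than $\pi$, so in the first case all three are $2\pi/3$. The ratio $\kappa$ of the sides enclosing this angle satisfies $\kappa^{\pm1}\kappa^{\pm1}\kappa^{\pm1}=1$. So $\kappa=1$ and we have (b).

Now let $\angle uow=\angle uov+\angle vow$, and suppose first that $\angle uow\ne\pi/2$. Then the two summands are equal, to $\beta\ne\pi/4$ say, since three different angles of $T$ have sum $\pi$. Let $b,a,c$ be the sides opposite to the angles $\beta,2\beta,\pi-3\beta$. Then $b\ne c$, and $a^2=b^2+bc$ by the law of sines.

Comparing the distances from $o$ gives $(a/c)^{\pm1}(a/c)^{\pm1}=(b/c)^{\pm1}$. As $b\neq c$, the two signs on the left agree. As $a^2\ne bc$, we get $a^2b=c^3$. So $\kappa=c/b$ satisfies $\kappa^3=\kappa+1$, and $b:c:a=1:\kappa:\kappa^{3/2}$. A non-real root $z$ of $z^3=z-1$ has $|z|=\kappa^{-1/2}$ and $|1-z|=\kappa^{-3/2}$. Hence it is a shape of $T$, with the angle $\beta$ at $0$, and (c) follows.

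It remains to consider $o=0$, $u=1$, $w=\ii t$ with $t>0$. If the triangles $ouv$ and $ovw$ both have their right angle at $v$, then $v$ is the foot of the altitude. If the right angles are at $u$ and $w$, we have a rectangle. Otherwise, by symmetry, they are at $u$ and $v$. Then $v=1+\ii t^{\pm1}$ and $w=\ii(t+1/t)$, which is false. \qed

\medskip
Let $(Q,x)$ be extremal. For an edge $e$ and $w\in Q$, let $c(e,w)$ be the number of pairs in $e$ that form an edge with $w$. Thus $c(e,w)=1$ for $w\in e$, and $c(e,w)\ge2$ exactly when $e\cup\{w\}$ is a fan. Put $\sigma_e=\sum_{u\in e}x_u$ and
\[
E=\sum_e x_e\sum_{w\in Q}x_w\big(c(e,w)-1\big).
\]
The following is a weighted version of de Caen's argument~\cite{dC}.

\begin{lemma}\label{l:caen}
If $\la\ge1/15$, then
\begin{equation}\label{eq:caen}
E\ge\sum_e x_e\Big(\frac15+\frac25\sigma_e\Big),
\end{equation}
with strict inequality if $\la>1/15$. If moreover all links are $K_4$-free, then all weights are at most $1/4$.
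\end{lemma}

\pf Let $d(uv)$ be the sum of $x_w$ over the edges $uvw$. Then $\sum_{u\ne v}x_ud(uv)=2L(v)$. By the Cauchy--Schwarz inequality and~\eqref{eq:link},
\[
\sum_{u\ne v}x_ud(uv)^2\ge\frac{4L(v)^2}{1-x_v}=12\la(1+x_v)L(v).
\]
Multiply by $x_v/2$ and sum over $v$. The left side becomes $\sum_ex_e\sum_{uv\subset e}d(uv)$, which is $E+\sum_ex_e$. The right side becomes $6\la\sum_ex_e(3+\sigma_e)$. This proves the first statement.

If the link of $v$ is $K_4$-free, then $\frac15(1-x_v^2)\le L(v)\le\frac13(1-x_v)^2$, and so $x_v\le1/4$. \qed

\medskip
For a right triangle $T$ all links are $K_4$-free. Indeed, in a fan of type (a) two of the rays from the apex are perpendicular and the third lies between them. A $K_4$ in a link would give two rays between the same perpendicular pair. These two and one of the outer rays would form a fan with no right angle at the apex.

\section{Proof of Theorem~\ref{th:max}}\label{sec:max}

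Throughout, $(Q,x)$ is extremal.

\medskip
\noindent{\bf The isosceles right triangle.} Put $\la_0=(\sqrt2-1)/6$. Here $R=\Z[\ii,1/2]$, and $\ii\mapsto2$ gives a homomorphism to $\FF_5$. So $|Q|\le5$. On at most four points the ratio in~\eqref{eq:ratio} is at most $1/15<\la_0$, because then $\sum_{u\ne v}x_u^2x_v\ge3\sum_{\{u,v,w\}}x_ux_vx_w$.

Let $|Q|=5$. We claim that two non-edges meet in exactly one point. Otherwise any two share two points, so they all contain a common pair or all avoid a common point. In the first case $Q$ contains two $4$-sets with four edges each. By Lemma~\ref{l:fan} these are two rectangles with three common vertices, which is impossible. In the second case some link is a $K_4$, which is also impossible.

Thus, with a suitable numbering,
\[
p_Q(x)\le p(x):=x_1x_3B+x_2x_4A+x_5AB,\qquad A=x_1+x_3,\quad B=x_2+x_4 .
\]
The polynomial $p$ is that of a square with its centre~\cite[Example 2]{BF}.

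We must show that $\Phi=p(x)+\la_0\sum x_u^3\le\la_0$ on the simplex. For fixed $A$ the function $\Phi$ is affine in $x_1x_3$. So we may assume $x_1=x_3$, since $x_1x_3=0$ is the case of four points. Likewise $x_2=x_4$. For fixed $A+B$ the function is now increasing in $AB$, so we may take $x_1=\dots=x_4=s$. Then
\[
\la_0-\Phi=4s\big((3+15\la_0)s^2-(1+12\la_0)s+3\la_0\big).
\]
The quadratic has discriminant $1-12\la_0-36\la_0^2=0$, and its double root is $(3-\sqrt2)/7<1/4$. Hence $\Phi\le\la_0$, and the square with its centre attains equality. This proves (i).

\medskip
\noindent{\bf Triangles without a right angle.} We claim that every edge lies in at most two fans within $Q$, and that these have different apexes. By Lemma~\ref{l:fan} this is clear except in case (c).

In that case the edge $\{0,1,z\}$ can be completed to a fan only by $z^2$ or $z^{-1}$, with apex $0$, or by $z-z^2$, with apex $z$. The ring $R$ consists of algebraic integers, since $z$ and $1-z=-z^3$ are algebraic units. The differences
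\[
z^2-z^{-1}=(z-2)/z,\qquad z^2-(z-z^2)=z(2z-1)
\]
have norms $\pm7$ and $\pm5$. By Lemma~\ref{l:units}, if $z^2\in Q$ then neither of the other two points is in $Q$. This proves the claim.

It follows that all links are $K_4$-free. Also $c(e,w)\le2$, as otherwise all three vertices of $e$ would be apexes of $e\cup\{w\}$. So $E\le3\sum_Fx_F$, summed over the fans in $Q$.

Suppose that $\la\ge1/15$, so that all weights are at most $1/4$. Each fan has three edges and each edge lies in at most two fans, whence
\begin{equation}\label{eq:A}
3\sum_Fx_F\le\frac12\sum_ex_e .
\end{equation}
For a fan $F$ with apex $o$, the inequality of the means gives $3x_F\le\frac12\sum_{e\subset F}x_e(\sigma_e-x_o)$. If $o,o'$ are two vertices of $e$, then $(\sigma_e-x_o)+(\sigma_e-x_{o'})\le\sigma_e+1/4$. Therefore
\begin{equation}\label{eq:B}
3\sum_Fx_F\le\frac12\sum_ex_e\Big(\sigma_e+\frac14\Big).
\end{equation}
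Adding $1/5$ times~\eqref{eq:A} to $4/5$ times~\eqref{eq:B} gives the reverse of~\eqref{eq:caen}. So equality holds throughout.

By equality in~\eqref{eq:A}, each edge lies in two fans whose fourth points have weight $1/4$. By equality in~\eqref{eq:B}, the three non-apex points of a fan have the same weight. This produces five points of weight $1/4$, a contradiction. So (iii) is proved.

\medskip
\noindent{\bf Scalene right triangles.} The rectangle gives $\la\ge1/15$. Let $a,b$ be the legs and $c$ the hypotenuse, and let $G$ be the group generated by $a/c$ and $b/c$. Either $G$ is free of rank two, or it is cyclic. In the latter case
\[
a^2/c^2=\rho^j,\qquad b^2/c^2=\rho^k,\qquad \rho^j+\rho^k=1,
\]
where $0<\rho<1$ and $j\ne k$ are coprime positive integers.

\smallskip
{\sl Case 1: $G$ has rank two, or $3\mid j+k$.} Then there is a homomorphism $\chi:G\to\Z/3\Z$ with $\chi(a/c)=1$ and $\chi(b/c)=2$. Extend it to all positive reals, coset by coset, so that $\chi(\gamma\ell)=\chi(\gamma)+\chi(\ell)$ for $\gamma\in G$. Colour each pair $uv$ of points by $\chi(|u-v|)$. Every triangle similar to $T$ then receives three different colours.

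Let $N(n)$ be the largest number of rainbow triangles in a $3$-edge-colouring of $K_n$. Blowing up the colouring of a set in~\eqref{eq:rec} shows by induction that $g_T(n)\le N(n)$. Balogh, Hu, Lidick\'y, Pfender, Volec and Young~\cite{BHLPVY} proved that $N(n)=(2/5+o(1))\binom n3$. Hence $\la\le1/15$.

\smallskip
{\sl Case 2: $G$ is cyclic and $3\nmid j+k$.} Note that $j+k\ge4$. Take $z=\ii t$ with $t=a/b$. Then $z^2=-\rho^{j-k}$ and $1-z^2=\rho^{-k}$. As $\rho$ is an algebraic unit, $R$ consists of algebraic integers. We first show that
\begin{equation}\label{eq:gold}
z^2+z-1\quad\text{and}\quad z^2-z-1\quad\text{are not units.}
\end{equation}
They are complex conjugates, and their product is $\rho^{-2k}(1+\rho^{j+k})$. So it suffices to send $1+\rho^{j+k}$ to zero by a homomorphism from $\Z[\rho]$ to a field. By the theorem of Ljunggren~\cite{Lj} and Tverberg~\cite{Tv}, $X^j+X^k-1$ is irreducible over $\Q$ when $\gcd(j,k)=1$ and $3\nmid j+k$. Thus we only need an element $\xi$ of some field with $\xi^j+\xi^k=1$ and $\xi^{j+k}=-1$.

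Let $\varphi=(1+\sqrt5)/2$ and $\psi=1-\varphi=-1/\varphi$. The norm of $\varphi^{j+k}-(-1)^j$ has absolute value at least $\varphi^{j+k}+\psi^{j+k}-2\ge5$. So this number vanishes in some residue field of $\Z[\varphi]$, and in that field $\varphi^k=\psi^j$. Choose integers $u,v$ with $uj+vk=1$ and put $\xi=\varphi^u\psi^v$. Then $\xi^j=\varphi$ and $\xi^k=\psi$, which proves~\eqref{eq:gold}.

\smallskip
Suppose now that $\la>1/15$. By Lemma~\ref{l:caen} all weights are at most $1/4$. Given an edge $e$, choose coordinates so that $e=\{0,1,z\}$. By Lemma~\ref{l:fan}, only four points complete $e$ to a fan:
\[
q_0=1+z,\qquad q_1=\frac z{1+z},\qquad q_2=\frac1z,\qquad q_3=z^2 .
\]
The point $q_0$ completes a rectangle, and $c(e,q_0)=3$. The other three give {\sl altitude fans}, with $c(e,q_i)=2$. An altitude fan consists of a large triangle cut into two small ones. The edge $e$ is the large triangle for $q_1$, and a small one for $q_2$ and $q_3$.

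Let $y_i=y_i(e)$ be the weight of $q_i$, or $0$ if $q_i\notin Q$. We have
\[
q_0-q_2=\frac{z^2+z-1}z,\qquad q_0-q_3=-(z^2-z-1),
\]
\[
q_1-q_2=\frac{z^2-z-1}{z(1+z)},\qquad q_1-q_3=-\frac{z(z^2+z-1)}{1+z}.
\]
So by~\eqref{eq:gold} and Lemma~\ref{l:units}, every edge satisfies
\begin{equation}\label{eq:dich}
y_2=y_3=0\qquad\text{or}\qquad y_0=y_1=0 .
\end{equation}

Next we find negative terms in $E$, that is, pairs $(e',w)$ with $c(e',w)=0$.

If $q_0,q_1\in Q$, take $e'=\{1,z,q_0\}$ and $w=q_1$. The point $w$ lies inside the hypotenuse of $e'$. It is not the foot of the altitude from $q_0$, because $t\ne1$. So it forms no right triangle with two vertices of $e'$. This pair contributes $-x_{e'}y_1\le-4x_ey_0y_1$ to $E$.

If $q_2,q_3\in Q$, take $e'=\{0,1,q_2\}$ and $w=q_3=-t^2$. The points $w,0,1$ are collinear. The legs of $w,0,q_2$ have ratio $t^3\ne t^{\pm1}$. The triangle $w,1,q_2$ is right angled only if $t^4=1$. So $c(e',w)=0$, and by symmetry the same holds for $e'=\{0,z,q_3\}$ and $w=q_2$. These two pairs contribute at most $-8x_ey_2y_3$.

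No pair $(e',w)$ has been used twice. Indeed, $w$ lies on the line of the common side of $e$ and $e'$, which identifies that side. If it is the hypotenuse of $e'$, then $e$ is the other half of the rectangle. If it is a leg, then $e$ is the other small triangle of the fan having this leg as its altitude.

An altitude fan $F$ contributes $x_F$ to $\sum x_ey_1$ and $2x_F$ to $\sum x_e(y_2+y_3)$. We may therefore change the coefficients $1,1$ of these two sums to $\frac45,\frac{11}{10}$, and obtain
\[
E\le\sum_ex_e\Big(2y_0+\frac45y_1-4y_0y_1+\frac{11}{10}(y_2+y_3)-8y_2y_3\Big).
\]
On the square $[0,1/4]^2$ we have
\[
2y_0+\tfrac45y_1-4y_0y_1\le\tfrac15+\tfrac65y_0,
\]
\[
\tfrac{11}{10}(y_2+y_3)-8y_2y_3\le\tfrac15+\tfrac3{10}(y_2+y_3).
\]
Both inequalities are affine in each variable, so it is enough to check the four corners. With~\eqref{eq:dich} they give
\begin{equation}\label{eq:last}
E\le\sum_ex_e\Big(\frac15+\frac65y_0+\frac3{10}(y_2+y_3)\Big).
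\end{equation}

For a rectangle $D\subset Q$ the inequality of the means gives $12x_D\le\sum_{e\subset D}x_e\sigma_e$. Hence
\[
\sum_e x_ey_0=4\sum_Dx_D\le\frac13\sum_{e:\,y_0>0}x_e\sigma_e .
\]
For an altitude fan $F$ with apex $o$, foot $v$ and other points $u,w$ we have $2x_F\le x_{\{o,v,u\}}x_u+x_{\{o,v,w\}}x_w$. An edge is a small triangle in at most two fans, and these have different apexes. Hence
\[
\sum_e x_e(y_2+y_3)=2\sum_Fx_F\le\sum_{e:\,y_2+y_3>0}x_e\sigma_e .
\]
By~\eqref{eq:dich} the last two right-hand sums run over disjoint sets of edges. So~\eqref{eq:last} yields $E\le\sum_ex_e(\frac15+\frac25\sigma_e)$, contradicting the strict inequality in Lemma~\ref{l:caen}. This proves (ii), and with it Theorem~\ref{th:max}. \qed

\section{Remaining problems}\label{sec:problems}

For almost congruent triangles the asymptotic answer is known for every $T$, see Balogh, Clemen and Dumitrescu~\cite{BCD}, who point out that the analogue for similar triangles is open. Our results leave finitely many values $\la(T)$ undetermined, and we do not have the list of these shapes.

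The exceptional values need not be the obvious ones. For $z^3=z-1$ the five points $0,1,z,z^{-1},z-z^2$ span six triangles similar to $T$: five in the two fans described in Section~\ref{sec:max}, and $\{1,z^{-1},z-z^2\}$. The weights $0.32,\,0.21,\,0.23,\,0.18,\,0.06$ give $\la(T)>1/18.7$. This exceeds the value $1/18.79\ldots$ that a single fan gives in~\cite[Example 4]{BF}.

For non-right triangles on the curve of Theorem~\ref{th:exact}, Theorem~\ref{th:finite} leaves a gap of $O(n\log n)$. We expect that $h(n,T,\eps)=h(n)$ for all $n$ and all but finitely many non-right triangles, but we have not proved this. Finally, our $\eps_0(T)$ comes from compactness, whereas~\cite{BF} has the explicit value $1^\circ$ for the equilateral triangle.

\end{document}
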